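\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{innercustomthm}{Theorem}
\newenvironment{customthm}[1]
{\renewcommand\theinnercustomthm{#1}\innercustomthm}
{\endinnercustomthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Mcal}{\mathcal{M}}
\newcommand{\Ical}{\mathcal{I}}
\newcommand{\orb}{\mathrm{orb}}
\newcommand{\DR}{\operatorname{DR}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\one}{\mathbf{1}}

\setlist[enumerate,1]{label=(\roman*),itemsep=0.9ex}

\begin{document}

\title[Euler characteristics of genus one DR loci via permutations]{Euler characteristics of genus one \\ double ramification loci via permutations}
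\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Battistella and Nabijou expressed the orbifold Euler characteristic of a genus-one double ramification locus, of any rank, as a sum over set partitions weighted by greatest common divisors of minors. We give a short direct proof. Expanding one determinant writes the Euler characteristic as a signed sum over permutations, and each summand is read off from a Smith normal form. No recurrence is used, and the formula does not have to be known in advance.
\end{abstract}

\maketitle

\section*{Introduction}

\noindent Let $A=(a^{(j)}_i)$ be a \textbf{double ramification matrix}: an $r \times n$ integer matrix whose columns add up to the zero vector. Its rows are degree-zero weightings of $n$ marked points, and they cut out a closed substack of the moduli space of smooth genus-one curves:
\[ \DR^r_{1,n}(A) = \left\{ (C,p_1,\ldots,p_n) : \OO_C(\Sigma_{i=1}^n a^{(j)}_i p_i) \cong \OO_C \text{ for } j=1,\ldots,r \right\} \subseteq \Mcal_{1,n}. \]
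Battistella and Nabijou \cite{BN} found a closed formula for the orbifold Euler characteristic of this locus, and verified it by induction. We compute the Euler characteristic directly, in a way that accounts for each factor in their answer.

\subsection{Results} Section~\ref{sec: rank one} treats a single row $a=(a_1,\ldots,a_n)$, for which the locus is written $\DR_{1,n}(a)$. We recover \cite[Theorem~X]{BN}:

\begin{customthm}{A}[Theorem~\ref{thm: rank one}] \label{thm: A} For every $a \in \Z^n$ with sum zero,
\[ \chi_\orb(\DR_{1,n}(a)) = \frac{(-1)^{n-1}(n-1)!}{24} \left( \sum_{i=1}^n a_i^2 - 2 \right). \]
\end{customthm}

Section~\ref{sec: higher rank} treats arbitrary rank. We prove the main result \cite[Theorem~Y]{BN}, with no restriction on the matrix:

\begin{customthm}{B}[Theorem~\ref{thm: higher rank}] \label{thm: B} For every $r \times n$ double ramification matrix $A$,
\[ \chi_\orb(\DR^r_{1,n}(A)) = \frac{(-1)^n}{12} \sum_{k=0}^r \sum_{\substack{\Ical \, \vdash [n] \\ \ell(\Ical)=k+1}} (-1)^k (\# I_1-1)! \cdots (\# I_{k+1}-1)! \cdot G_{k \times k}(A_\Ical)^2. \]
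Here $\Ical=\{I_1,\ldots,I_{k+1}\}$ is a set partition of $[n]$, the $j$th column of $A_\Ical$ is the sum of the columns of $A$ indexed by $I_j$, and $G_{k \times k}$ is the greatest common divisor of the minors of size $k$.
\end{customthm}

In Section~\ref{sec: leading term} we also give a short derivation of the expression for the $k=r$ term found in \cite[Section~2.6]{BN}.

\subsection{Proof strategy} On a fixed elliptic curve $E$ the double ramification conditions are linear equations $Ap=0$ in the group law, where $p=(p_1,\ldots,p_n) \in E^n$. The only nonlinear condition is that the $p_i$ be distinct, and this is detected by the determinant of the matrix recording which of them coincide. Expanding the determinant replaces it with linear conditions, one set for each permutation $\sigma \in S_n$. These define closed subgroups of $E^n$:
\begin{equation} \label{eqn: K sigma} K_\sigma := \left\{ p \in E^n : p_n=0, \ Ap=0, \ p_{\sigma(i)}=p_i \text{ for all } i \in [n] \right\}. \end{equation}

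\begin{customthm}{C}[Theorem~\ref{thm: sieve}] \label{thm: C} For any choice of $E$,
\[ \chi_\orb(\DR^r_{1,n}(A)) = -\frac{1}{12} \sum_{\sigma \in S_n} \sgn(\sigma) \, \chi(K_\sigma). \]
\end{customthm}

Theorem~\ref{thm: B} is this identity with its terms collected. The partition $\Ical$ lists the cycles of $\sigma$, the factorials count the permutations with those cycles, the sign comes from $\sgn(\sigma)$, and $G_{k \times k}(A_\Ical)^2$ is $\chi(K_\sigma)$. For example, take a $2 \times 3$ matrix with rows $a$ and $b$. The identity, the three transpositions and the two $3$-cycles give, in that order,
\[ \chi_\orb(\DR^2_{1,3}(A)) = -\frac{1}{12} \Big( (a_1b_2-a_2b_1)^2 - \sum_{i=1}^3 \gcd(a_i,b_i)^2 + 2 \Big). \]
The whole proof of Theorem~\ref{thm: B} consists of Theorem~\ref{thm: sieve}, Lemma~\ref{lem: kernel} and the paragraph in Section~\ref{sec: proof}.

\subsection{Earlier proofs} The argument of \cite{BN} forgets one marking at a time. The forgetful map is stratified so as to become \'etale, and reassembling the strata yields a recurrence for matrices of a special shape. The proposed formula is shown to be $\operatorname{GL}_r(\Z)$-invariant, which reduces the problem to such matrices. It is then checked against the recurrence by a double induction on $r$ and $n$, comparing minors for two kinds of partition. The proof below needs neither the stratification, the recurrence, nor the induction, and it uses no result of \cite{BN}.

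We know of no other earlier proof in higher rank. An independent proof of Theorem~\ref{thm: A} is reported in \cite{BN}. For strata of $k$-differentials in arbitrary genus, see the work of Costantini, Giacchetto, M\"oller, Sauvaget and Schmitt \cite{CGMSS}, which goes through Hurwitz numbers and the Fock space formalism.

\subsection{Sieves and arrangements} Each ingredient of our argument is known, and our contribution is to combine them.

The signed sum over permutations is the distinct-coordinate sieve of Li and Wan \cite{LW}, with Euler characteristics in place of cardinalities. Li and Yu \cite{LY} apply that sieve to a linear equation over a finite field. It is equivalent to classical M\"obius inversion on the partition lattice \cite{Rota}, which also underlies Getzler's study of $\Mcal_{1,n}$ through configuration spaces over $\Mcal_{1,1}$ \cite{Getzler}.

Chen, Huang, Qiu and Yu \cite[Section~2]{CHQY} describe the components of rank-one loci as bundles of arrangement complements over modular curves, in order to study their homotopy groups. Our reduction to a fixed elliptic curve is the same observation.

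Euler characteristics of such complements are expressed through Tutte-type polynomials by Bibby \cite{Bibby} and by Liu, Tran and Yoshinaga \cite[Theorem~5.2]{LTY}. The latter result applies to our fibre, and gives a sum over all graphs on $[n]$. The calculation in Lemma~\ref{lem: kernel} is standard in that subject; compare \cite[Sections~3 and~4]{LTY}. We prove everything that we borrow from these sources.

\subsection*{Notation and conventions} We work over $\CC$, take $r,n \geqslant 1$, and put $[n] := \{1,\ldots,n\}$. The topological Euler characteristic is $\chi$, and the Euler--Satake characteristic is $\chi_\orb$. We rely on three standard facts.
\begin{enumerate}
\item \label{fact: additive} On complex varieties, $\chi$ is additive over finite decompositions into locally closed subvarieties \cite[Section~4.5]{Fulton}. Hence a linear relation among indicator functions $\one_Z$ of such subvarieties implies the same relation among the numbers $\chi(Z)$.
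\item \label{fact: bundle} If a representable morphism $X \to \Mcal_{1,1}$ is a topological fibre bundle with fibre a variety $F$, then
\[ \chi_\orb(X) = \chi(F) \, \chi_\orb(\Mcal_{1,1}) = -\chi(F)/12. \]
The first equality is the usual multiplicativity, applied over a finite \'etale cover of $\Mcal_{1,1}$ by a curve. For the second see \cite{HZ}.
\item \label{fact: torsion} Let $E[d]$ be the kernel of multiplication by $d$ on an elliptic curve $E$. Then $\chi(E[d])=d^2$ for \emph{every} $d \in \Z$, since $E[d]$ consists of $d^2$ points if $d \neq 0$ and is a torus if $d=0$.
\end{enumerate}

\section{Rank one} \label{sec: rank one}

\noindent Our first goal is the following.

\begin{theorem}[Theorem~\ref{thm: A}] \label{thm: rank one} For every $a \in \Z^n$ with sum zero,
\[ \chi_\orb(\DR_{1,n}(a)) = \frac{(-1)^{n-1}(n-1)!}{24} \left( \sum_{i=1}^n a_i^2 - 2 \right). \]
\end{theorem}

We obtain it from the sum over permutations. The number of rows plays no part in establishing that sum, so we do so in all ranks at once.

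\begin{theorem}[Theorem~\ref{thm: C}] \label{thm: sieve} Let $A$ be an $r \times n$ double ramification matrix, let $E$ be an elliptic curve, and define $K_\sigma \subseteq E^n$ by \eqref{eqn: K sigma}. Then
\begin{equation} \label{eqn: sieve} \chi_\orb(\DR^r_{1,n}(A)) = -\frac{1}{12} \sum_{\sigma \in S_n} \sgn(\sigma) \, \chi(K_\sigma). \end{equation}
\end{theorem}

\begin{proof} Keeping only the last marking, and taking it as the origin, gives a representable morphism $\DR^r_{1,n}(A) \to \Mcal_{1,1}$. By Abel's theorem, a degree-zero divisor on $E$ is principal exactly when it sums to zero in the group law. The fibre over $E$ is therefore
\[ F = \left\{ p \in E^n : p_n=0, \ Ap=0, \ p_i \neq p_j \text{ for } i \neq j \right\} \subseteq K_{\mathrm{id}}. \]
This description involves only the topological group underlying $E$. As a family of topological groups, any family of elliptic curves is locally trivial with fibre $(\R/\Z)^2$. So the morphism is a fibre bundle, and by \ref{fact: bundle} the left-hand side of \eqref{eqn: sieve} equals $-\chi(F)/12$.

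For $p \in K_{\mathrm{id}}$ let $\Delta(p)$ be the $n \times n$ matrix whose $(i,j)$ entry is $1$ if $p_i=p_j$ and $0$ if not. This is the identity matrix when $p \in F$, and otherwise it has two equal rows. Thus
\[ \one_F(p) = \det \Delta(p) = \sum_{\sigma \in S_n} \sgn(\sigma) \prod_{i=1}^n \Delta(p)_{i,\sigma(i)} = \sum_{\sigma \in S_n} \sgn(\sigma) \, \one_{K_\sigma}(p). \]
By \ref{fact: additive} we get $\chi(F) = \sum_\sigma \sgn(\sigma) \chi(K_\sigma)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: rank one}] Write $a_I := \Sigma_{i \in I} a_i$. We sort the terms of \eqref{eqn: sieve} by the number of cycles of $\sigma$, counting fixed points as cycles.

There are $(n-1)!$ permutations with one cycle. Each has sign $(-1)^{n-1}$, and $K_\sigma$ is a point.

If $\sigma$ has $k+1 \geqslant 3$ cycles, then $K_\sigma$ is the kernel of a homomorphism $E^k \to E$. It is a finite disjoint union of positive-dimensional tori, so $\chi(K_\sigma)=0$.

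If $\sigma$ has two cycles, with underlying sets $I$ and $J \ni n$, then its sign is $(-1)^n$ and $K_\sigma \cong E[a_I]$. By~\ref{fact: torsion},
\[ \chi(K_\sigma) = a_I^2 = -a_I a_J = -\sum_{i \in I, \, j \in J} a_i a_j. \]
A given pair $i<j$ is separated by exactly $(n-1)!$ of these permutations, because composing with the transposition $(i \, j)$ matches the separating ones bijectively with the $n$-cycles. The sum of $\chi(K_\sigma)$ over all $\sigma$ with two cycles is thus
\[ -(n-1)! \sum_{i<j} a_i a_j = \frac{(n-1)!}{2} \sum_{i=1}^n a_i^2, \]
where we used $(\Sigma_{i=1}^n a_i)^2=0$. Altogether,
\[ \chi_\orb(\DR_{1,n}(a)) = -\frac{(-1)^{n-1}(n-1)!}{12} \left( 1 - \frac{1}{2} \sum_{i=1}^n a_i^2 \right). \qedhere \]
\end{proof}

\section{Higher rank} \label{sec: higher rank}

\noindent Given Theorem~\ref{thm: sieve}, it remains only to evaluate $\chi(K_\sigma)$ for a general matrix. We recall the formula in Section~\ref{sec: formula}, make the evaluation in Section~\ref{sec: lemma}, and collect terms in Section~\ref{sec: proof}. Section~\ref{sec: leading term} is a supplement, on which nothing else depends.

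\subsection{Formula} \label{sec: formula} We keep the notation of \cite{BN}. Thus $\Ical \vdash [n]$ means that $\Ical=\{I_1,\ldots,I_{\ell(\Ical)}\}$ is an unordered partition of $[n]$ into nonempty parts. The \textbf{contraction} $A_\Ical$ has one column for each part, equal to the sum of the columns of $A$ indexed by that part. It is again a double ramification matrix.

For an integer matrix $B$, let $G_{k \times k}(B) \geqslant 0$ generate the ideal spanned by its $k \times k$ minors. In particular $G_{0 \times 0}(B)=1$, and $G_{k \times k}(B)=0$ if $B$ has fewer than $k$ rows.

\begin{theorem}[Theorem~\ref{thm: B}] \label{thm: higher rank} For every $r \times n$ double ramification matrix $A$,
\begin{equation} \label{eqn: formula} \chi_\orb(\DR^r_{1,n}(A)) = \frac{(-1)^n}{12} \sum_{k=0}^r \sum_{\substack{\Ical \, \vdash [n] \\ \ell(\Ical)=k+1}} (-1)^k (\# I_1-1)! \cdots (\# I_{k+1}-1)! \cdot G_{k \times k}(A_\Ical)^2. \end{equation}
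\end{theorem}

\subsection{Matrix lemma} \label{sec: lemma} The minors enter through the following calculation.

\begin{lemma} \label{lem: kernel} Let $k \geqslant 0$ and let $B$ be an $r \times (k+1)$ double ramification matrix. Then
\[ \chi \left( \{ q \in E^{k+1} : q_{k+1}=0, \ Bq=0 \} \right) = G_{k \times k}(B)^2. \]
\end{lemma}

\begin{proof} For $k=0$ both sides are $1$. Appending zero rows to $B$ changes neither side, so we may assume $r \geqslant k \geqslant 1$. Let $B'$ consist of the first $k$ columns of $B$. The group on the left is the kernel of $B' \colon E^k \to E^r$.

Invertible integer row and column operations preserve the ideal of $k \times k$ minors, by multilinearity of the determinant. Adding the first $k$ columns of $B$ to the last makes that column zero, so $G_{k \times k}(B)=G_{k \times k}(B')$. Such operations on $B'$ also preserve its kernel up to isomorphism, since they act by automorphisms of $E^r$ and $E^k$. By the Smith normal form we may therefore take $B'$ to be diagonal, with diagonal entries $d_1,\ldots,d_k \geqslant 0$. Now $G_{k \times k}(B')=d_1 \cdots d_k$, while by~\ref{fact: torsion}
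\[ \chi(\ker B') = \chi(E[d_1] \times \cdots \times E[d_k]) = d_1^2 \cdots d_k^2. \qedhere \]
\end{proof}

\subsection{Proof} \label{sec: proof}

\begin{proof}[Proof of Theorem~\ref{thm: higher rank}] Let $\Ical=\{I_1,\ldots,I_{k+1}\}$ be the partition of $[n]$ into the cycles of $\sigma \in S_n$, numbered so that $n \in I_{k+1}$. The conditions $p_{\sigma(i)}=p_i$ say that $p$ takes a single value $q_j$ on each $I_j$, and in that case $p_n=q_{k+1}$ and $Ap=A_\Ical \, q$. Lemma~\ref{lem: kernel} therefore gives
\[ \sgn(\sigma) \, \chi(K_\sigma) = (-1)^{n-k-1} \, G_{k \times k}(A_\Ical)^2, \]
which vanishes for $k>r$. Each partition $\Ical$ arises from $(\# I_1-1)! \cdots (\# I_{k+1}-1)!$ permutations, one for each choice of cyclic orders on its parts. Substituting into \eqref{eqn: sieve} gives \eqref{eqn: formula}.
\end{proof}

\subsection{The leading term} \label{sec: leading term} Battistella and Nabijou rewrite the $k=r$ term of \eqref{eqn: formula} without contractions, by running their induction a second time \cite[Section~2.6]{BN}. That induction can be avoided too. We extend to all ranks the argument by symmetry and a test vector which they use for $r=1$ in \cite[Section~2.7]{BN}. For $I \subseteq [n]$ of size $r$, let $M_I(A)$ be the determinant of the columns of $A$ indexed by $I$.

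\begin{proposition} Let $A$ be an $r \times n$ double ramification matrix with $n \geqslant r+1$. Then
\[ \sum_{\substack{\Ical \, \vdash [n] \\ \ell(\Ical)=r+1}} (\# I_1-1)! \cdots (\# I_{r+1}-1)! \cdot G_{r \times r}(A_\Ical)^2 = \frac{(n-1)!}{(r+1)!} \sum_{I \in \binom{[n]}{r}} M_I(A)^2. \]
\end{proposition}

\begin{proof} Let $V \subseteq \CC^n$ be the subspace of vectors with sum zero, and let $\omega \in \Lambda^r V$ be the wedge product of the rows of $A$. Every $r \times r$ minor of $A$ or of $A_\Ical$ is a linear form in $\omega$. The $r+1$ columns of $A_\Ical$ sum to zero, so its maximal minors are all the same linear form up to sign, and $G_{r \times r}(A_\Ical)^2$ is the square of this form. The group $S_n$ permutes these squares as it permutes the partitions, and it permutes the $M_I(A)^2$ as it permutes the subsets.

Both sides are thus values at $\omega$ of $S_n$-invariant quadratic forms on $\Lambda^r V$. This representation is irreducible for $0 \leqslant r \leqslant n-1$ \cite[Proposition~3.12]{FH}, so by Schur's lemma the invariant quadratic forms span a space of dimension at most one. It suffices to find one matrix for which the two sides are equal and nonzero.

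Take the rows to be $e_j-e_{r+1}$ for $j \in [r]$. Then $M_I(A)^2$ is $1$ if $I \subseteq [r+1]$ and $0$ otherwise, so the right-hand side is $(n-1)!/r!$. On the left, $G_{r \times r}(A_\Ical)=1$ if each part of $\Ical$ contains one element of $[r+1]$. Otherwise $A_\Ical$ has a zero column, so one maximal minor vanishes and hence all do. The left-hand side therefore counts permutations of $[n]$ in which every cycle contains exactly one element of $[r+1]$. Each of these is obtained uniquely from the identity of $S_{r+1}$ by inserting $r+2,\ldots,n$ into the cycles in turn, each directly after an element already present. Their number is $(r+1)(r+2) \cdots (n-1) = (n-1)!/r!$.
\end{proof}

\end{document}
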